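\documentclass[amsmath,amssymb,aps,pra,twocolumn]{revtex4-1}
\usepackage{bm}

\begin{document}
\title{Quantum defect theory of the dipolar multiplets in a $^{41}$K-$^6$Li mixture and $^{41}$K atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the quantum defect analysis of the $^{41}$K-$^6$Li and $^{41}$K resonances of Liu \emph{et al.} from multiplet centers to individual lines. The threshold state of an alkali pair is reduced to an eigenvector of a small tridiagonal matrix. Its dipolar splitting then follows with one extra constant per pair. With this constant fixed on one p-wave doublet, eight of the other nine are reproduced with an rms deviation of 10~mG, and three unresolved doublets are predicted. Four of the six d-wave triplets not used for calibration are reproduced within 0.1~G. Three multiplets disagree, and we propose reassignments for two. We also predict a broad, almost unsplit d-wave shape resonance of $^{41}$K near 61.6~G.
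\end{abstract}

\maketitle

\section{Introduction}
Feshbach resonances in nonzero partial waves give ultracold gases a tunable anisotropic interaction~\cite{Chin}. The magnetic dipolar interaction splits an $\ell$-wave resonance according to the projection $|m|$~\cite{Ticknor,Cui17,Yao}. This splitting decides whether an experiment addresses one orbital component or all of them together.

Liu \emph{et al.}~\cite{Liu} measured 13 p-wave resonances of $^{41}$K-$^6$Li, ten of them as doublets, and tabulated seven d-wave triplets of $^{41}$K. They assigned them with the analytic multichannel quantum defect theory (MQDT) of Refs.~\cite{Gao05,Hanna,Gao11,Makrides}. That theory omits the dipolar interaction, so it gives a single position for multiplets up to 1.9~G wide. The same holds for the survey of Cui \emph{et al.}~\cite{Cui18}, which covers only the lowest channel of these two systems.

The first-order treatment of the splitting is due to Ticknor \emph{et al.}~\cite{Ticknor}, and the line ratios of a d-wave triplet were given in Ref.~\cite{Cui17}. Absolute splittings, including their dependence on the electron spin state, have been obtained for other species from coupled-channel calculations~\cite{Ticknor,Zhu,Gerken} and from an asymptotic bound-state model~\cite{Park}. MQDT can also include the dipolar interaction through numerical short-range solutions~\cite{Ruzic}. The potassium fit of Ref.~\cite{Tiemann} does not use the $^{41}$K d-wave data, and we know of no calculation of the $^{41}$K-$^6$Li doublets.

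Here we obtain the splittings within analytic MQDT, without molecular potentials, for all 20 of these resonances. The central results, Eqs.~(\ref{J}) and (\ref{main}), are exact in that model to first order in the dipolar interaction. The radial integrals in them are evaluated with stated semiclassical approximations. All calculated numbers are hand evaluations of the formulas below, and all measured numbers come from Ref.~\cite{Liu}.

Section II defines the model and Sec.~III derives the splitting. Section IV treats the p-wave and d-wave data, and Sec.~V concludes.

\section{Model}
Lengths are in units of $\beta_6=(2\mu C_6/\hbar^2)^{1/4}$ and energies in units of $E_6=\hbar^2/2\mu\beta_6^2$, with $\mu$ the reduced mass. An atom with nuclear spin $I$, projection $m_f$ and hyperfine splitting $E_{\rm hf}$ has energies $\pm E_{\rm hf}R/2$, up to a constant. Its states are
\begin{align}
|+\rangle&=\sqrt{\tfrac{1+p}{2}}\,|{\uparrow}\rangle+\sqrt{\tfrac{1-p}{2}}\,|{\downarrow}\rangle,\nonumber\\
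|-\rangle&=-\sqrt{\tfrac{1-p}{2}}\,|{\uparrow}\rangle+\sqrt{\tfrac{1+p}{2}}\,|{\downarrow}\rangle .
\end{align}
The arrows denote the electron spin, $R^2=1+2\nu x+x^2$, $p=(x+\nu)/R$ and $\nu=2m_f/(2I+1)$. For $\nu=\pm1$ only $|\pm\rangle$ exists, with $R=x\pm1$ and $p=1$. For $^{41}$K, $E_{\rm hf}/h=254.014$~MHz and $x=B/90.636$~G. For $^6$Li, $E_{\rm hf}/h=228.205$~MHz and $x=B/81.412$~G. Nuclear Zeeman energies are otherwise neglected. As in Ref.~\cite{Liu}, atomic levels are labeled $a,b,c,\ldots$ by increasing energy, with potassium written first.

The channels $|i\rangle$ are product states of fixed total spin projection. The entrance channel $|0\rangle$ is the lowest of them, and channel $i$ lies $k_i\ge0$ above it. At threshold the radial functions obey
\begin{equation}
u''=\left[\ell(\ell+1)r^{-2}-r^{-6}+k\right]u .\label{rad}
\end{equation}
We normalize the decaying solution by
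\begin{equation}
u\to r^{3/2}\cos\left(\frac{1}{2r^2}-\frac{\pi}{4}-\theta\right),\qquad r\to0,
\end{equation}
which defines the phase $\theta(k)$. For $k=0$ the solution is $u_0=\frac12\sqrt{\pi r}\,J_{(2\ell+1)/4}(1/2r^2)$, so $\theta_0=(2\ell+1)\pi/8$. It is normalizable for $\ell\ge1$.

The MQDT boundary condition gives the electronic singlet and triplet parts of the wave function fixed short-range phases $\theta_S$ and $\theta_T$. These are related to the usual quantum defect parameters by $K^c_{S,T}=\tan\theta_{S,T}$.

With $\bm S$ the total electron spin, the dipolar interaction is
\begin{equation}
V_{dd}=-\frac{2D}{r^3}\left[3(\bm S\cdot\hat{\bm r})^2-\bm S^2\right],\qquad D=\frac{\mu_0\mu_e^2}{4\pi\beta_6^3},
\end{equation}
where $\mu_e/h=1.4012$~MHz/G.

\section{Theoretical prediction of the multiplets}

\subsection{Threshold state}
A resonance occurs when a state $\Psi=\sum_i c_iu_i(r)|i\rangle$ meets the boundary condition. Define
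\begin{equation}
\delta_i=\theta(k_i)-\theta_T,\quad g_i=\cot\delta_i,\quad b_i=c_i\sin\delta_i ,
\end{equation}
and $\hat g=\sum_ig_i|i\rangle\langle i|$. We assume $\sin\delta_i\ne0$, which holds in every case below. With $\xi=1/2r^2-\pi/4-\theta_T$, the short-range form is
\begin{equation}
\Psi\to r^{3/2}\left(\hat g|b\rangle\cos\xi+|b\rangle\sin\xi\right).\label{short}
\end{equation}
The triplet part must be proportional to $\cos\xi$, so $|b\rangle$ is a pure singlet:
\begin{equation}
|b\rangle=\sum_ns_n\left(|{\uparrow\downarrow};n\rangle-|{\downarrow\uparrow};n\rangle\right).\label{b}
\end{equation}
Here $n$ is the nuclear spin projection of the first atom. The singlet part must be proportional to $\cos(\xi+\theta_T-\theta_S)$. Hence the singlet projection of $\hat g|b\rangle$ equals $\cot(\theta_S-\theta_T)|b\rangle$.

The operator $\hat g$ conserves $m_f$ of the first atom. This projection is $n+\frac12$ in $|{\uparrow\downarrow};n\rangle$ and $n-\frac12$ in $|{\downarrow\uparrow};n\rangle$. In each block of fixed $m_f$, let
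\begin{equation*}
X=\langle{\uparrow\downarrow}|\hat g|{\uparrow\downarrow}\rangle,\quad
Y=\langle{\downarrow\uparrow}|\hat g|{\downarrow\uparrow}\rangle,\quad
Z=\langle{\uparrow\downarrow}|\hat g|{\downarrow\uparrow}\rangle .
\end{equation*}
The resonance condition is then
\begin{multline}
(X_{n+1/2}+Y_{n-1/2})s_n-Z_{n+1/2}s_{n+1}\\-Z_{n-1/2}s_{n-1}=\lambda s_n ,\label{J}
\end{multline}
with $\lambda=2\cot(\theta_S-\theta_T)$. For $^{41}$K-$^6$Li the matrix is at most $3\times3$. For two $^{41}$K atoms in a d wave, $s$ is odd under exchange of the nuclei, which leaves at most two unknowns.

\subsection{Dipolar splitting}
By Eq.~(\ref{rad}), the Wronskian $u_iu_j'-u_i'u_j$ has derivative $(k_j-k_i)u_iu_j$. It equals $\sin(\delta_i-\delta_j)$ at the origin and vanishes at infinity. Therefore
\begin{equation}
N_{ij}\equiv c_ic_j\int_0^\infty u_iu_j\,dr=b_ib_j\,\frac{g_j-g_i}{k_i-k_j}.
\end{equation}
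The diagonal limit is $N_{ii}=c_i^2\,d\theta/dk$. For the entrance channel, $N_{00}=c_0^2/[(2\ell-1)(2\ell+3)]$.

The boundary condition does not depend on $B$. By the Hellmann-Feynman theorem, the level moves relative to threshold with slope $\mu_e\mathcal M/N$, where $N=\sum_iN_{ii}$ and
\begin{equation}
\mathcal M=\sum_{ij}N_{ij}\langle i|2S_z|j\rangle-N\langle0|2S_z|0\rangle .\label{M}
\end{equation}
The resonance parameters of Refs.~\cite{Gao11,Liu} are $\zeta_{res}=-N_{00}/N_c$ and $\delta\mu=\mu_e\mathcal M/N_c$, where $N_c=N-N_{00}$ is the closed-channel norm.

The $2\ell+1$ degenerate states differ in total angular momentum projection, so $V_{dd}$ does not mix them. Its expectation value in the state $m$ is $-2DP_m\mathcal Q/N$. Here
\begin{equation}
P_m=\frac{\ell(\ell+1)-3m^2}{(2\ell-1)(2\ell+3)}
\end{equation}
is the average of the second Legendre polynomial, $\mathcal Q=\langle\Psi|Q/r^3|\Psi\rangle$, and $Q=3S_z^2-\bm S^2$. The operator $Q$ equals $+1$ on triplets with $S_z=\pm1$, $-2$ on the triplet with $S_z=0$, and zero on singlets.

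The integrand of $\mathcal Q$ does not vanish at small $r$. There the true potential departs from $-r^{-6}$, and second-order spin-orbit coupling adds to $V_{dd}$. One constant accounts for both effects, because $Q$ acts only on the triplet part. At short range this part is a single energy-independent radial function times the triplet projection of $\hat g|b\rangle$. Any short-range modification therefore changes $\mathcal Q$ by $-\rho\langle b|\hat gQ\hat g|b\rangle$, with the same $\rho$ for all channels and fields. Using $Q|b\rangle=0$, we obtain
\begin{equation}
\mathcal Q=\sum_{ij}c_ic_jQ_{ij}\left[I_{ij}-\rho\cos(\delta_i-\delta_j)\right],\label{Q}
\end{equation}
where $I_{ij}=\int_0^\infty u_iu_jr^{-3}dr$. The constant $\rho$ is equivalent to an inner cutoff at $r_c=2\rho\beta_6$.

Dividing the energy shift by the slope gives the position of each line relative to the unsplit resonance $B_{res}$:
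\begin{equation}
B_m-B_{res}=2P_m\,\frac{D}{\mu_e}\,\frac{\mathcal Q}{\mathcal M}.\label{main}
\end{equation}
The factor $2P_m$ is replaced by $6/5$ for the p-wave splitting $B_0-B_1$, and by $8/7$ for the d-wave splitting $B_0-B_2$.

\subsection{Radial integrals}
We need $\theta(k)$ and $I_{ij}$. Add $\epsilon r^{-3}$ to the bracket in Eq.~(\ref{rad}). The Wronskian argument above then gives $I_{ii}=\partial\theta/\partial\epsilon$ at $\epsilon=0$.

In the variable $z=\ln r$, the function $u/\sqrt r$ has squared local momentum $P^2=\mathcal E-V$. Here $\mathcal E=-L^2$, $L=\ell+\frac12$ and $V=kr^2-r^{-4}+\epsilon/r$. The WKB series~\cite{Dunham} reads
\begin{multline}
\theta=-\int P\,dz+\frac{1}{24}\partial_{\mathcal E}\int\frac{V''}{P}\,dz\\
-\frac{1}{2880}\partial_{\mathcal E}^3\int\frac{7V''^2-5V'V'''}{P}\,dz+\cdots .
\end{multline}
The integrals run up to the turning point, and the divergent term $1/2r^2$ is dropped from the first. We expand in $L^2$ and $\epsilon$ about $P_0^2=r^{-4}-kr^2$. Every term is then a beta function,
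\begin{equation*}
\int r^aP_0^{-q}dz=\tfrac16\,k^{-(a+2q)/6}\,{\rm B}\!\left(\tfrac{a+2q}{6},1-\tfrac q2\right).
\end{equation*}
With $t=k^{1/3}$ this gives
\begin{align*}
\theta&=\alpha_1t+\alpha_2/t-\alpha_3/3t^3+\cdots,\\
I_{ii}&=0.607163\,t^{-1/2}-0.062236\,(L^2+\tfrac{13}{12})\,t^{-5/2}+\cdots,
\end{align*}
where $\alpha_1=0.646778$, $\alpha_2=0.350546(L^2+\frac13)$ and $\alpha_3=(L^4+2L^2+\frac95)/8$. Eliminating $t$, we use
\begin{align}
k(\theta)&=\frac{\theta^3}{\alpha_1^3}-\frac{3\alpha_2\theta}{\alpha_1^2}+\frac{\alpha_3}{\theta}+\kappa_\ell\frac{\theta_0^5}{\theta^5},\label{k}\\
I(\theta)&=\frac{0.4883}{\sqrt\theta}\Big(1+\frac{0.07048L^2-0.00867}{\theta^2}\Big)+\eta_\ell\frac{\theta_0^5}{\theta^5}.\label{I}
\end{align}
The last term in each line is an interpolation to threshold, in the spirit of Ref.~\cite{Raab}. Its exponent is a choice. Its coefficient is fixed by $k(\theta_0)=0$ and by the exact Weber-Schafheitlin integral~\cite{Watson}
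\begin{equation}
I_{00}=\frac{\pi^{3/2}\,\Gamma(\frac{\ell+1}{2})}{8\,\Gamma(\frac34)^2\,\Gamma(\frac\ell2+1)},
\end{equation}
which is $0.5230$ for $\ell=1$ and $0.4108$ for $\ell=2$. Thus $\kappa_1=0.4020$, $\kappa_2=1.1204$, $\eta_1=0.0246$ and $\eta_2=0.0233$.

For $i\ne j$ we use the correspondence principle. The WKB phases of $u_i$ and $u_j$ differ at $r$ by $(\theta_i-\theta_j)\tau$, where $\tau$ is the fraction of the classical transit time spent beyond $r$. Dropping the rapidly oscillating part of $u_iu_j$ gives
\begin{equation}
I_{ij}\simeq I\!\left(\tfrac{\theta_i+\theta_j}{2}\right)F(\theta_i-\theta_j),\quad F(\phi)=\langle\cos\phi\tau\rangle .\label{Iij}
\end{equation}
Let $y$ be the radius in units of the turning point. The average has weight $(1-y^6)^{-1/2}$, and $\tau(y)\propto\int_y^1y'(1-y'^6)^{-1/2}dy'$ with $\tau(0)=1$. The moments of $\tau$ give
\begin{equation*}
F\simeq1-0.261\phi^2+0.0165\phi^4-4.6\times10^{-4}\phi^6+7\times10^{-6}\phi^8 .
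\end{equation*}
We claim no rigorous error bound for Eqs.~(\ref{k}), (\ref{I}) and (\ref{Iij}). Equation~(\ref{k}) is checked below against the full MQDT results of Ref.~\cite{Liu}.

\section{Results}

\subsection{p-wave doublets in the $^{41}$K-$^6$Li mixture}
We take $\beta_6=81.6a_0$, so that $E_6/h=51.68$~MHz and $D/h=161.6$~kHz. The p-wave quantum defects of Ref.~\cite{Liu} give $\theta_T=1.46764$, $\theta_S=1.88933$ and $\lambda=4.458$. At each calculated field of that paper we take the eigenvector of Eq.~(\ref{J}) whose eigenvalue is nearest to this value.

All channels have $-0.29\le\delta_i<0.8$, which lets us simplify Eq.~(\ref{Q}). Denote its bracket by $\tilde I_{ij}$, and let the index $T$ stand for $\delta=0$. Since $Q|b\rangle=0$, terms of the form $f_i\sin\delta_j+f_j\sin\delta_i$ do not contribute. The difference $\tilde I_{ij}-\tilde I_{iT}\tilde I_{jT}/\tilde I_{TT}$ vanishes when either $\delta$ does. Apart from such terms it is therefore $O(\delta_i^2\delta_j^2)$, and we neglect it.

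For the value of $\rho$ found below, $\tilde I_{iT}/\tilde I_{TT}$ equals $\cos(\delta_i/2)$ plus a multiple of $\sin\delta_i$, to about $0.003$. Hence
\begin{equation}
\mathcal Q\simeq[I(\theta_T)-\rho]\,\langle\chi|Q|\chi\rangle,\qquad\chi_i=\frac{b_i}{2\sin(\delta_i/2)} .\label{chi}
\end{equation}
Let $W_1$ and $W_0$ be the squared norms of the triplet parts of $\chi$ with $|S_z|=1$ and $S_z=0$. Then
\begin{equation}
B_0-B_1=\Lambda\,\frac{W_1-2W_0}{\mathcal M},\label{doublet}
\end{equation}
with one constant $\Lambda=0.1384\,(0.439-\rho)$~G for all 13 resonances.

\begin{table}[htbp]
\centering
\begin{tabular}{ccrrrr}
\hline\hline
$m_f$(K)&Branches&$k_i$&$\delta_i$&$b_i$&$\chi_i$\\
\hline
2&$++$&21.82&0.6449&0.268&0.423\\
2&$+-$&13.77&0.4315&0.963&2.250\\
1&$++$&22.31&0.6563&$-0.394$&$-0.611$\\
1&$+-$&11.63&0.3637&$-1.006$&$-2.781$\\
1&$-+$&10.68&0.3316&$-0.923$&$-2.795$\\
1&$--$&0&$-0.2895$&0.393&$-1.362$\\
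0&$++$&22.40&0.6583&0.284&0.440\\
0&$-+$&12.70&0.3983&1.045&2.642\\
\hline\hline
\end{tabular}
\caption{Channels of the $|aa\rangle$ resonance at 154.23~G.}
\label{example}
\end{table}

Table~\ref{example} works through one case. The matrix in Eq.~(\ref{J}) has diagonal entries $4.722$ and $4.679$ and off-diagonal entry $0.271$. Its lower eigenvalue is $4.429$, with $s=(1,-1.083)$. The diagonal terms of Eq.~(\ref{M}) give $1.856$ and the off-diagonal terms $-0.452$. The norms are $N_{00}=0.379$ and $N_c=0.954$. For the dominant $\downarrow\downarrow$ component of this state, Eqs.~(\ref{Q}) and (\ref{chi}) differ by 0.8\%.

\begin{table*}[htbp]
\centering
\begin{tabular}{lrccrrrrrr}
\hline\hline
Channel&$B_{res}$ (G)&$\lambda$&$s$&$\delta\mu/\mu_B$&$\mathcal M$&$W_1$&$2W_0$&Theory (G)&Expt. (G)\\
\hline
$|aa\rangle$&154.23&4.429&$(1,-1.083)$&1.47 [1.48]&1.405&5.987&0.072&0.220&0.23(1)\\
&179.64&4.430&$(1,0.923)$&1.89 [1.89]&1.292&0.084&0.187&$-0.004$&unresolved\\
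$|ba\rangle$&24.66&4.416&$(-0.927,1,-0.744)$&$-0.72$ [$-0.71$]&$-4.618$&84.84&22.99&$-0.701$&$-0.71(1)$\\
&150.59&4.430&$(-0.464,1,-0.638)$&0.82 [0.82]&0.887&9.977&0.099&0.582&0.58(1)\\
&187.57&4.430&$(-0.724,0.296,1)$&1.37 [1.37]&1.076&3.176&0.798&0.116&unresolved\\
$|ca\rangle$&25.44&4.375&$(-0.227,1,-1.422)$&$-1.07$ [$-1.06$]&$-18.20$&209.1&168.6&$-0.116$&unresolved\\
&65.25&4.416&$(-0.849,1,-0.520)$&$-0.73$ [$-0.72$]&$-4.258$&82.38&3.42&$-0.970^*$&$-0.97(1)$\\
&168.66&4.431&$(-0.719,1,-0.340)$&0.66 [0.65]&0.862&11.51&0.116&0.691&0.69(1)\\
&210.09&4.430&$(1,0.518,-0.636)$&1.40 [1.40]&1.141&3.597&1.257&0.107&0.13(1)\\
&226.76&4.429&$(0.337,0.574,1)$&1.74 [1.74]&1.023&0.857&1.005&$-0.008$&0.14(2)\\
$|cb\rangle$&74.20&4.404&$(1,-0.868)$&$-1.08$ [$-1.07$]&$-6.161$&96.17&1.33&$-0.805$&$-0.81(8)$\\
&205.40&4.430&$(1,-0.716)$&0.97 [0.97]&0.873&7.943&0.142&0.467&0.46(2)\\
&239.71&4.430&$(0.711,1)$&1.51 [1.50]&1.031&1.653&0.815&0.043&0.05(44)\\
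\hline\hline
\end{tabular}
\caption{$^{41}$K-$^6$Li p-wave resonances. The last two columns give $B_0-B_1$. The fields $B_{res}$, the values in square brackets and the measurements are from Ref.~\cite{Liu}. The entries of $s$ are ordered by decreasing $n$. The asterisk marks the doublet that fixes $\rho$.}
\label{pwave}
\end{table*}

Table~\ref{pwave} lists all 13 resonances. The wave functions can be checked without any splitting data. The eigenvalues lie within 2\% of $4.458$, and the nine above 100~G share an offset equivalent to $0.0024$~rad in $\theta_S$. All values of $\delta\mu$ agree with the full MQDT values to about $0.01\mu_B$.

The 65~G doublet fixes $\Lambda=0.0523$~G. This corresponds to $\rho=0.061$, or $r_c=10a_0$, a reasonable distance for the inner edge of a triplet well. Setting $\rho=0$ would enlarge every splitting by about 16\%. Eight of the other nine doublets, ranging from $-0.81$ to $+0.69$~G, then follow with an rms deviation of 10~mG. The largest deviation among them is 23~mG.

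The three unresolved resonances have predicted splittings smaller than their observed loss widths of 0.12, 0.13 and 0.17~G. Reference~\cite{Liu} classed them as narrow, yet the one at 25.44~G has the largest magnetic width of the 13. Its splitting is small because $2W_0$ cancels 80\% of $W_1$.

The ninth doublet, at 226.76~G, disagrees with the theory, which predicts an essentially single line. Even if the whole triplet weight had $Q=+1$, the splitting would be only 0.07~G. The line assigned to $|m|=1$, at 226.77(1)~G, coincides with the unsplit position. We suggest that it contains all three components, and that the broader feature at 226.91(2)~G is not the $m=0$ line.

\subsection{d-wave triplets of $^{41}$K atoms}
We take $\beta_6=130.6a_0$, so that $E_6/h=5.166$~MHz and $D/h=39.4$~kHz. The two $|aa\rangle$ resonance centers fix $\theta_T=2.0153$ and $\theta_S=1.6517$, giving $\lambda=-5.256$. These phases correspond to $K_T^c=-2.10$ and $K_S^c=-12.3$. The d-wave constants printed in Ref.~\cite{Liu} do not reproduce these centers in the present convention.

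The phases $\delta_i$ are now large, so we use the full sum in Eq.~(\ref{Q}). Symmetry fixes $s=(1,-1)$ for $|aa\rangle$ and $|cc\rangle$, and $s=(1,0,-1)$ for $|ab\rangle$ and $|bc\rangle$. For $|bb\rangle$, $s=(\sigma,1,-1,-\sigma)$, with $\sigma=0.279$ at 64.79~G and $\sigma=0.466$ at 564.11~G. The 17.79~G triplet fixes $\rho=0.09$.

\begin{table*}[htbp]
\centering
\begin{tabular}{lrcrrcrr}
\hline\hline
Channel&$B_{res}$ (G)&$\lambda$&$\delta\mu/\mu_B$&$\mathcal M$&$\mathcal Q$&Theory (G)&Expt. (G)\\
\hline
$|aa\rangle$&17.79&$-5.256$&$-12.0$ [$-12.22$]&$-0.510$&$38.9-92.9\rho$&$-1.92^*$&$-1.92(1)$\\
&530.38&$-5.257$&1.98 [1.98]&0.257&$2.61-5.1\rho$&0.27&0.30(2)\\
$|ab\rangle$&25.47&$-5.256$&$-10.0$ [$-10.16$]&$-0.434$&$8.74-22.3\rho$&$-0.50$&$-0.43(2)$\\
&544.15&$-5.252$&1.98 [1.98]&0.270&$1.28-0.9\rho$&0.14&0.59(11)\\
$|bb\rangle$&64.79&$-5.242$&$-0.56$ [$-0.58$]&$-0.418$&$30.7-73.3\rho$&$-1.85$&$-1.86(6)$\\
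&564.11&$-5.246$&0.33 [0.30]&0.301&$9.94-19.4\rho$&0.87&0.70(5)\\
$|cc\rangle$&105.66&$-5.252$&$-5.9$ [$-5.99$]&$-0.541$&$36.5-87.3\rho$&$-1.70$&$-1.80(1)$\\
\hline
$|bc\rangle$&61.6&$-5.256$&$-9.0$&$-0.49$&$-1.0+1.3\rho$&0.06&not measured\\
\hline\hline
\end{tabular}
\caption{$^{41}$K d-wave resonances. The last two columns give $B_0-B_2$. The last row is a prediction, including its position. Other conventions are as in Table~\ref{pwave}.}
\label{dwave}
\end{table*}

Table~\ref{dwave} shows the results. The other three shape resonances and the 530~G Feshbach resonance agree within 0.1~G. Two of the shape-resonance deviations are well outside the quoted fit errors. They are, however, comparable to the thermal energy at 310~nK, which corresponds to about 0.1~G for these slowly tuning levels. The fitted $\rho$ may absorb part of such a thermal shift.

For the $|ab\rangle$ resonance near 545~G we find 0.14~G, against the reported 0.59(11)~G. This conflict is already visible without the approximate radial integrals. The entrance-channel term of Eq.~(\ref{main}) contributes
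\begin{equation}
\frac87\,\frac{21D\,|\zeta_{res}|}{\delta\mu}\,Q_{00}\,(I_{00}-\rho)
\end{equation}
to $B_0-B_2$. With $Q_{00}=0.97$ and the parameters of Ref.~\cite{Liu}, this is 0.19~G, or 0.24~G if $\rho=0$. The closed channels mainly add triplet weight with $S_z=0$, which lowers the result.

The two well-determined lines, at 544.93(1) and 544.79(1)~G, are separated by the calculated 0.14~G. We therefore propose that they are $m=0$ and $|m|=2$, with $|m|=1$ unresolved near 544.90~G. The third reported feature, at 544.34(11)~G, fits the expected line ratio, but its width of 0.15(15)~G is consistent with zero. A finer scan can test the reassignment.

For the $|bb\rangle$ resonance near 565~G the theory is 25\% too large, and we have not removed this discrepancy. More than half of this state lies in the $|ac\rangle$ channel, where $|\delta_i|\simeq0.01$, so it is unusually sensitive to the model. The isotropic MQDT itself misses its center by 0.8~G.

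Equation~(\ref{J}) also has a solution in the elastic channel $|bc\rangle$, for which Ref.~\cite{Liu} reports no d-wave data. It is a broad shape resonance at 61.6~G, with $\zeta_{res}\simeq-200$. In this channel the direct and spin-exchange parts of the dipolar interaction nearly cancel:
\begin{equation}
Q_{00}=p_bp_c-\tfrac14(1-p_b)(1+p_c)=-0.017 ,
\end{equation}
where $p_b=0.562$ and $p_c=0.204$. For comparison, $Q_{00}=0.39$ at the $|aa\rangle$ shape resonance. With the closed channels included, the five components span 0.06~G, or about 4~kHz in energy. Judging from the four measured shape resonances, the position is uncertain by about 0.6~G and the splitting by about 0.1~G.

\section{Conclusion and outlook}
With one additional constant per atomic pair, analytic MQDT describes the internal structure of p-wave and d-wave resonances. Of the 17 measured multiplets, two serve as calibration, eight are reproduced at the 10~mG level, and four within 0.1~G. The proposed reassignments at 227 and 545~G await a measurement, and the discrepancy at 565~G remains open.

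The predicted doublets at 25 and 188~G should be resolvable with modestly narrower loss lines. The predicted $|bc\rangle$ resonance of $^{41}$K is as broad as the known shape resonances but is split at least ten times less than the one in $|aa\rangle$. It would allow all five d-wave components to be brought close to resonance at one field.

\end{document}
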